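\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The Calder\'on problem for sign-changing conductivities with local data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study piecewise real-analytic anisotropic conductivities in dimension $n\geq3$ whose layers have arbitrary signs or complex phases. We show that a Dirichlet-to-Neumann map on any open part of the boundary determines such a conductivity up to a change of variables, within the class of conductivities without folds. A fold is an interface across which the conductivity is minus its own mirror image. Folds underlie the perfect lens, and they do destroy uniqueness. No condition is placed on the contrasts, and the transmission problem need not be elliptic or Fredholm.
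\end{abstract}

\section*{Introduction.}

Let $n\geq3$ and consider, in a bounded domain $\Omega\subset\R^n$, the equation
\[
\nabla\cdot(\gamma\nabla u)=0.
\]
In the quasistatic theory of metals and metamaterials the coefficient $\gamma$ is negative in parts of the body. We ask whether boundary measurements determine $\gamma$ when $\Omega$ is divided into unknown pieces, on each of which $\gamma=s\gamma_0$ with a constant $s\in\mathbb C$, $|s|=1$, and a positive definite real-analytic matrix $\gamma_0$. On such a piece the equation says that $u$ is harmonic for the metric $g=(\det\gamma_0)^{1/(n-2)}\gamma_0^{-1}$, so we formulate the problem geometrically. Throughout, analytic means real-analytic.

A \emph{layer} is a compact connected $n$-dimensional Riemannian manifold with boundary, analytic up to the boundary, together with a number $s\in\mathbb C$, $|s|=1$, called its \emph{phase}. A \emph{medium} $M$ is a connected space obtained from finitely many layers by gluing some of their boundary components in pairs. The gluing maps are analytic diffeomorphisms and need not be isometries. The glued components are the \emph{interfaces}, and $\Sigma$ denotes their union. The other components form $\p M$, which we assume to be nonempty.

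In boundary normal coordinates the metrics on the two sides of an interface $S$ are $dt^2+g_\pm(t)$, $t\geq0$, where $g_\pm(t)$ are metrics on $S$. Let $s_\pm$ be the phases. If $s_+=s_-$ and $g_-(-t)$ is the analytic continuation of $g_+(t)$, the interface is trivial, and we always erase it. We call $S$ a \emph{fold} if
\[
s_-=-s_+\quad\text{and}\quad g_-(t)=g_+(t)\ \text{ for small } t\geq0 .
\]
An \emph{isomorphism} of media is a homeomorphism that preserves the boundary, the interfaces and the phases, and is an isometry elsewhere.

The flux of a function $u$ through the boundary of a layer is the density $\N u=s\,\p_\nu u\,dS$, with $\nu$ the outer unit normal. We say that $u$ is a \emph{solution} in $M$ if in each layer it is the harmonic extension of a distribution on the boundary of the layer, and if on each interface its two traces agree and its two fluxes have sum zero. Every $H^1$ weak solution of the conductivity equation is of this kind. For a nonempty open set $\Gamma\subset\p M$ put
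\[
C_\Gamma(M)=\{(f,\N u|_\Gamma)\,;\ u\text{ is a solution and } u|_{\p M}=f\in C_c^\infty(\Gamma)\}.
\]
Here is the main result.

\begin{theorem}\label{t1}
Let $M_1$ and $M_2$ be media of dimension $n\geq3$ without folds, whose boundaries share a nonempty open set $\Gamma$, with the same analytic structure. Assume that
\[
\F=\{f\,;\ (f,f^\ast)\in C_\Gamma(M_1)\cap C_\Gamma(M_2)\text{ for some }f^\ast\}
\]
has finite codimension in $C_c^\infty(\Gamma)$. Then there is an isomorphism $\Phi:M_1\to M_2$ which is the identity on $\Gamma$.
\end{theorem}

We comment on the two assumptions. The condition on $\F$ holds whenever the two local Dirichlet-to-Neumann maps exist and coincide. It is stated in this form because the Dirichlet problem may have several solutions, or none. If no interface separates opposite phases, the transmission problem is elliptic and Fredholm, and the condition follows from $C_\Gamma(M_1)=C_\Gamma(M_2)$. At an interface between opposite phases ellipticity can fail on part of the phase space or on all of it. The theorem covers these cases as well.

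Folds have to be excluded, as the spherical lens of \cite{PR}, \cite{N1} shows. Let $0<r_1<r_2$ and $r_3=r_2^2/r_1$, let $\Omega$ contain the closed ball of radius $r_3$, and set
\[
\gamma(x)=\begin{cases}1,&|x|>r_2,\\ -(r_2/|x|)^{2(n-2)},& r_1<|x|<r_2,\\ (r_3/r_1)^{n-2},&|x|<r_1.\end{cases}
\]
If $u$ is harmonic in $\Omega$, the function equal to $u(x)$, $u(r_2^2x/|x|^2)$ and $u(r_3x/r_1)$ in the three regions is a solution for $\gamma$. So $\gamma$ has the Dirichlet-to-Neumann map of the constant $1$.

More generally, let $P$ be a compact connected analytic Riemannian manifold with $\p P=S'\sqcup S''$, where $S'$ is connected and both parts are nonempty. Glue two copies of $P$, with opposite phases, along $S''$. Cut a medium along an interface, or along a closed two-sided analytic hypersurface inside a layer, and insert the doubled $P$, attaching both copies of $S'$ by the same analytic diffeomorphism. We call this the insertion of a \emph{pleat}. For media built in this way, Theorem \ref{t1} says exactly what the data determine.

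\begin{corollary}
For $j=1,2$ let $M_j$ be obtained from a medium $M_j'$ without folds by inserting finitely many pleats. Assume that each $f\in C_c^\infty(\Gamma)$ is the boundary value of an $H^1$ solution in $M_1$ and in $M_2$. Then the Dirichlet-to-Neumann maps of $M_1$ and $M_2$ on $\Gamma$ coincide if and only if there is an isomorphism $M_1'\to M_2'$ which is the identity on $\Gamma$.
\end{corollary}

We do not classify all media with folds. When the mirror image of one interface crosses another, cancelling a fold creates edges, and our argument does not apply.

For scalar conductivities there is no gauge, and folds are very rigid.

\begin{theorem}\label{t2}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded domain with analytic boundary, and let $\Gamma\subset\p\Omega$ be open and nonempty. For $j=1,2$ let $\Sigma_j\subset\Omega$ be a finite disjoint union of closed connected analytic hypersurfaces. On each component of $\Omega\setminus\Sigma_j$ let $\gamma_j$ be a nonzero complex multiple of a positive function analytic near the closure of that component. Assume that no component of $\Sigma_j$ is a sphere $\{|x-a|=R\}$ near which
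\begin{equation}\label{kelvin}
\gamma_j(x)=-\Big(\frac{R}{|x-a|}\Big)^{2(n-2)}\gamma_j\Big(a+R^2\frac{x-a}{|x-a|^2}\Big).\tag{K}
\end{equation}
If the space $\F$ of Theorem \ref{t1} has finite codimension, then $\gamma_1=\gamma_2$ almost everywhere.
\end{theorem}

A piecewise constant function never satisfies \eqref{kelvin}. Hence piecewise constant conductivities with arbitrary nonzero complex values and disjoint analytic interfaces are determined by their Dirichlet-to-Neumann maps. In particular no such body, other than the background itself, is invisible to all applied fields. This fails in the plane, where the coated cylinder of Nicorovici, McPhedran and Milton \cite{NMM} is a counterexample.

\smallskip
For positive scalar conductivities, uniqueness in Calder\'on's problem \cite{C} was proved by Kohn and Vogelius \cite{KV} in the piecewise analytic case, by Sylvester and Uhlmann \cite{SU} in the smooth case, and by Isakov \cite{I} for inclusions. Analytic metrics were treated in \cite{LeU}, \cite{LaU}, \cite{LTU}. Piecewise constant and piecewise polynomial tensors were studied in \cite{AHG} and \cite{Ca}, and complex piecewise constant conductivities in \cite{BF}. The recent preprints \cite{OA} and \cite{CFKU} recover smooth metrics from local data. In all these works the conductivity, or its real part, is positive definite.

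For sign-changing coefficients, the cancellation of mirror layers goes back to \cite{NMM} and to Pendry and Ramakrishna \cite{PR}. It was described as a folding of space in \cite{MNMCJ}, and analyzed rigorously by Nguyen \cite{N1} under the name of reflecting complementary media. The direct problem at the critical contrast $-1$ was studied in \cite{O}, \cite{N2}, \cite{CPP}. For two homogeneous materials the relevant operator on the interface has order zero. It is elliptic if the interface is strictly convex, but not in general; see \cite{V} on the difficulty of the nonconvex case. As far as we know, it was open whether folding is the only source of nonuniqueness, and no global uniqueness theorem for sign-changing conductivities was available.

\smallskip
The usual proofs for piecewise regular conductivities rest on singular solutions and Runge approximation. Both require solving the equation with interior sources, which may be impossible here. We replace them by a counting argument. In the absence of folds the operator governing the transmission problem has a leading symbol which vanishes only on a null set. We deduce that, after imposing $o(L^{n-1})$ linear conditions, sources of frequency well below $L$ admit approximate solutions of polynomial size with error $e^{-cL}$. The exponential accuracy comes from conjugation by an exponential weight, as in Combes and Thomas \cite{CT}. The conjugated operator is not known to be invertible, but conjugation preserves determinants, and this bounds the number of its small singular values. An exponentially small error survives unique continuation, which allows us to compare the two media across each interface. The local isomorphisms are then assembled by continuation of germs, as in Lassas and Uhlmann \cite{LaU}.

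\smallskip
Section 1 introduces the interface operator, and Section 2 constructs the approximate solutions. In Section 3 we relate these to the boundary data. Section 4 contains the unique continuation estimates. Theorem \ref{t1} is proved in Section 5, and Theorem \ref{t2} and the Corollary in Section 6.

\section{Reduction to an equation on the interfaces.}

Consider one side of a connected analytic hypersurface $S$, with analytic metric $dt^2+g(t)$. We use the following results of Lee and Uhlmann \cite[Section 1]{LeU}. The Dirichlet-to-Neumann operator $\Lambda:u|_S\mapsto\p_\nu u\,dS$ is a classical pseudodifferential operator of order one with positive principal symbol. The homogeneous terms of its symbol are computed from the Taylor series of $g(t)$ at $t=0$ by a recursion, which shows that they are analytic in analytic coordinates. Conversely, since $n\geq3$, the symbol determines this Taylor series.

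Thus $\Lambda$ is defined modulo smoothing operators even if $S$ is only a small piece of a hypersurface, and we then take it properly supported. If $w\in H^1$ is harmonic on the given side, elliptic regularity shows that $\p_\nu w\,dS-\Lambda(w|_S)$ is smooth, with every local $C^k$ norm bounded by $C_k\|w\|_{H^1}$.

\begin{lemma}\label{jets}
Let $\Lambda_1,\Lambda_2$ correspond to $g_1(t),g_2(t)$, and let $|s_1|=|s_2|=1$. If $s_1\Lambda_1-s_2\Lambda_2$ is smoothing on a nonempty open subset of $S$, then $s_1=s_2$ and $g_1(t)=g_2(t)$ near all of $S$.
\end{lemma}

\begin{proof}
The principal symbols are positive, so $s_1=s_2$. The Taylor series then agree on an open set, and the metrics are analytic.
\end{proof}

Let now $M$ be a medium without folds, with $\Sigma\neq\emptyset$. Fix an analytic metric on $\Sigma$ and use it to identify densities with functions. Put
\[
A=\sqrt{-\Delta_\Sigma},\qquad \Pi_L=1_{[0,L]}(A).
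\]
For $h$ on $\Sigma$, solve the Dirichlet problem in each layer with data $h$ on $\Sigma$ and $0$ on $\p M$, and let $Th$ be the sum of the two fluxes on $\Sigma$. This defines a classical pseudodifferential operator $T$ on $\Sigma$. On each interface it equals $s_+\Lambda_++s_-\Lambda_-$ modulo a smoothing operator.

\begin{lemma}\label{order}
On each interface $S_i$ the operator $T$ has an integer order $m_i\leq1$ for which its principal symbol is nonzero almost everywhere on the cosphere bundle $S^*S_i$.
\end{lemma}

\begin{proof}
Since $S_i$ is not a fold, $T$ is not smoothing on $S_i$ by Lemma \ref{jets}. Let $m_i$ be the highest degree of a nonzero homogeneous term of its symbol. This term is a globally defined analytic function on $S^*S_i$, which is connected because $\dim S_i\geq2$. Its zero set therefore has measure zero.
\end{proof}

This is the only place where the absence of folds is used.

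We need Boutet de Monvel's theorem \cite{B}, of which proofs are given in \cite{St} and \cite{Le}. It states that for small $\eps_0>0$ and real $k$, the operator $e^{-\eps_0A}$ is an isomorphism from $H^k(\Sigma)$ onto the space of holomorphic functions in the Grauert tube of radius $\eps_0$ with boundary values in $H^{k+(n-2)/4}$. We draw two consequences.

First, a function on $\Sigma$ is analytic if and only if it lies in the domain of $e^{\eps A}$ for some $\eps>0$. Let $K$ be a bounded operator from a Banach space into a Sobolev space on $\Sigma$. By Baire's theorem,
\begin{equation}\label{smoothing}
\text{if the range of $K$ is analytic, then $e^{\eps A}K$ is bounded into $L^2$ for some }\eps>0.
\end{equation}

Second, let $P$ be an analytic differential operator of order $m$ on $\Sigma$, and take $\eps_0$ so small that its coefficients are holomorphic near the closed tube. On holomorphic functions $P$ acts as a differential operator of order $m$ tangential to the boundary of the tube. Hence $e^{\eps_0A}Pe^{-\eps_0A}:H^k\to H^{k-m}$ is bounded. By transposition the same holds with $-\eps_0$ in place of $\eps_0$. The entire function $z\mapsto\Pi_Le^{zA}Pe^{-zA}\Pi_L$ has a norm which depends only on $\operatorname{Re}z$. By the three lines theorem it is bounded for $|\operatorname{Re}z|\leq\eps_0$, uniformly in $L$. Cauchy's estimate gives
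\begin{equation}\label{conj}
\|e^{\eps A}Pe^{-\eps A}-P\|_{H^k\to H^{k-m}}\leq C\eps,\qquad 0\leq\eps\leq\eps_0/2.
\end{equation}
The constant is uniform over operators whose coefficients are uniformly bounded in a fixed larger tube.

\begin{lemma}\label{weighted}
For all small $\eps>0$, the operator $e^{\eps A}Te^{-\eps A}$ is bounded from $H^{1/2}(\Sigma)$ to $H^{-1/2}(\Sigma)$.
\end{lemma}

\begin{proof}
Let $S\times[0,\tau]$ be a thin collar on one side of an interface. Its Dirichlet form is
\[
b(u,v)=\int_0^\tau\big(\langle a_t\p_tu,\p_tv\rangle+\langle P_tu,v\rangle\big)\,dt,
\]
where $a_t$ is a positive analytic function and $P_t$ is an analytic second order operator on $S$. Let $b_\eps$ be the form with $e^{\eps A}a_te^{-\eps A}$ and $e^{\eps A}P_te^{-\eps A}$ in place of $a_t$ and $P_t$. By \eqref{conj},
\[
|b_\eps(u,v)-b(u,v)|\leq C\eps\|u\|_{H^1}\|v\|_{H^1},
\]
so $b_\eps$ is coercive on $H_0^1$ for small $\eps$. Given $h\in H^{1/2}$, there is thus $u$ with traces $h$ at $t=0$ and $0$ at $t=\tau$, such that $b_\eps(u,\cdot)=0$ on $H^1_0$ and $\|u\|_{H^1}\leq C\|h\|_{H^{1/2}}$. Since $b(e^{-\eps A}u,v)=b_\eps(u,e^{-\eps A}v)$, the function $e^{-\eps A}u$ is harmonic.

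Let $\Lambda_c$ be the Dirichlet-to-Neumann operator of the collar, with zero data at $t=\tau$. For a finite combination $h'$ of eigenfunctions put $v=(1-t/\tau)e^{-tA}h'$. Then
\[
|\langle\Lambda_ce^{-\eps A}h,e^{\eps A}h'\rangle|=|b_\eps(u,v)|\leq C\|h\|_{H^{1/2}}\|h'\|_{H^{1/2}} .
\]
So the assertion holds for $\Lambda_c$.

The harmonic extension of $h$ to a layer differs from its extension to a collar by a harmonic function vanishing on $S$. This difference is analytic up to $S$ by \cite{MN}. Hence $T$ is a linear combination of the operators $\Lambda_c$ plus an operator with analytic range, to which \eqref{smoothing} applies.
\end{proof}

\section{Construction of approximate solutions.}

From now on $L$ is a large integer, and most objects are sequences indexed by $L$. A sequence is \emph{tempered} in a norm if that norm is $O(L^N)$ for some $N$. It is \emph{exponentially small} if the norm is $O(e^{-cL})$ for some $c>0$.

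Let $J$ be the operator equal to $(1+A^2)^{-m_i/2}$ on $S_i$. By Lemma \ref{order}, $B=JT$ has order zero and its principal symbol $b_0$ is nonzero almost everywhere. Let $B_L=\Pi_LB\Pi_L$, acting on the range of $\Pi_L$. This range has dimension $d_L\sim cL^{n-1}$.

\begin{lemma}\label{count}
The number of singular values of $B_L$ smaller than $1/L$ is $o(L^{n-1})$.
\end{lemma}

\begin{proof}
We use the local Weyl law \cite[Section 29.1]{H4}: for an operator $E$ of order zero, $d_L^{-1}\|E\Pi_L\|_{HS}^2$ tends to the mean over $S^*\Sigma$ of the squared modulus of its principal symbol.

The commutator $[A,B]$ is bounded. If $\phi$ is a normalized eigenfunction of $A$ with eigenvalue at most $L-\sqrt L$, it follows that $\|(I-\Pi_L)B\phi\|\leq CL^{-1/2}$. Only $o(d_L)$ eigenvalues lie between $L-\sqrt L$ and $L$. Hence
\[
\|(I-\Pi_L)B\Pi_L\|_{HS}^2=o(d_L).
\]
Given $\alpha>0$, choose $E$ with principal symbol $e_0$ such that $|1-e_0b_0|\leq1$ everywhere, and $e_0b_0=1$ outside a set of normalized measure $\alpha$. On the range of $\Pi_L$,
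\[
I-\Pi_LEB_L=\Pi_L(I-EB)\Pi_L+\Pi_LE(I-\Pi_L)B\Pi_L .
\]
The squared Hilbert--Schmidt norm of this operator is at most $(2\alpha+o(1))d_L$. If $B_L$ has $r$ singular values below $1/L$, then for large $L$ the operator is bounded below by $1/2$ on a subspace of dimension $r$. Thus $r/4\leq(2\alpha+o(1))d_L$, and $\alpha$ was arbitrary.
\end{proof}

The next proposition is our substitute for the invertibility of $T$.

\begin{prop}\label{solve}
For each $\kappa>0$ there are subspaces $Y_L\subset L^2(\Sigma)$ of codimension $o(L^{n-1})$ and linear maps $Y_L\ni F\mapsto h\in C^\infty(\Sigma)$ with the following property. Let $F=F_L\in Y_L$ satisfy
\begin{equation}\label{admissible}
\|F\|_{L^2}\leq C,\qquad \|(I-\Pi_{L/4})F\|_{H^k}\leq C_ke^{-\kappa L}\quad\text{for all }k.
\end{equation}
Then $h$ is tempered in $H^{1/2}$, and $Th-F$ is exponentially small in every $H^k$.
\end{prop}

\begin{proof}
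Fix $\eps\leq\kappa$ as in Lemma \ref{weighted}. Raising the small singular values of $B_L$ to $1/L$, we obtain by Lemma \ref{count} an operator $R$ with
\[
r:=\operatorname{rank}R=o(L^{n-1}),\qquad\|R\|\leq1/L,\qquad\|(B_L+R)^{-1}\|\leq L.
\]
On the range of $\Pi_L$ consider
\[
Z=e^{\eps A}(B_L+R)e^{-\eps A}.
\]
By Lemma \ref{weighted} there is $N$ with $\|e^{\eps A}B_Le^{-\eps A}\|\leq L^N$. Also $e^{\eps A}Re^{-\eps A}$ has rank $r$ and norm at most $e^{\eps L}$. So for large $L$ all singular values of $Z$ are at most $2e^{\eps L}$, and at most $r$ of them exceed $L^N$.

Let $r'$ be the number of singular values of $Z$ below $e^{-\eps L/4}$. Since conjugation preserves the determinant,
\[
L^{-d_L}\leq|\det(B_L+R)|=|\det Z|\leq(2e^{\eps L})^r\,L^{Nd_L}\,e^{-r'\eps L/4}.
\]
Taking logarithms gives
\[
r'\leq 4r+O(d_LL^{-1}\log L)=o(L^{n-1}).
\]

For $F\in L^2$ put $h=(B_L+R)^{-1}J\Pi_LF$. Let $Y_L$ consist of those $F$ for which $Rh=0$ and $e^{\eps A}h$ is orthogonal to the $r'$ right singular vectors of $Z$ just counted. Its codimension is at most $r+r'$. For $F\in Y_L$ we have $B_Lh=J\Pi_LF$, that is,
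\[
\Pi_L(Th-F)=0 .
\]
Suppose that \eqref{admissible} holds. Then $h$ is tempered, and $\|e^{\eps A}\Pi_LF\|\leq Ce^{\eps L/4}$ because $\eps\leq\kappa$. Since $Ze^{\eps A}h=Je^{\eps A}\Pi_LF$, we get
\[
\|e^{\eps A}h\|\leq e^{\eps L/4}\|Je^{\eps A}\Pi_LF\|\leq CL^{N'}e^{\eps L/2}
\]
for some $N'$. Using Lemma \ref{weighted} once more, for large $L$,
\[
\|(I-\Pi_L)Th\|_{H^k}\leq C_kL^{k+1/2}e^{-\eps L}\|e^{\eps A}Th\|_{H^{-1/2}}\leq C_kL^{k+1+N'}e^{-\eps L/2}.
\]
Finally, $(I-\Pi_L)F$ is exponentially small by \eqref{admissible}.
\end{proof}

We next describe the sources. Let $\omega\subset\R^{n-1}$ be an analytic coordinate patch on an analytic hypersurface in $M$, lying either in $\Sigma$ or in the interior of a layer. Fix a cube $\omega_0\Subset\omega$ of side $\ell$ and a closed ball $\mathcal B\subset\R^{n-1}\setminus\{0\}$.

There are cutoffs $\rho_q$, $q\in\mathbb N$, equal to $1$ on $\omega_0$ and supported in a fixed compact subset of $\omega$, which are bounded in $C^\infty$ uniformly in $q$ and satisfy
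\[
|\p^\alpha\rho_q|\leq(Cq)^{|\alpha|},\qquad|\alpha|\leq q .
\]
They are obtained by convolving the cutoffs of \cite[Theorem 1.4.2]{H1} with a fixed mollifier. Given $\delta_0>0$, let $q$ be the largest even integer not exceeding $\delta_0L$. Given $\lambda=\lambda_L=o(L)$ with $\lambda\to\infty$, let $\mathcal P_L$ be the space of densities
\begin{equation}\label{source}
\sigma=\rho_q(y)\sum_{m\in(2\pi/\ell)\mathbb Z^{n-1}\cap\lambda\mathcal B}a_me^{im\cdot y}\,dy .
\end{equation}
Then $\dim\mathcal P_L\geq c\lambda^{n-1}$, and $\|\sigma\|_{L^2}^2$ is comparable to $\sum|a_m|^2$.

\begin{prop}\label{approx}
Let $M$ have no folds and let $\delta_0$ be small enough. There is a sequence $N_L=o(L^{n-1})$, independent of the choice of $\lambda$, such that the following holds. On a subspace of $\mathcal P_L$ of codimension at most $N_L$ there is a linear map
\[
\sigma\mapsto(w,\beta)\in H^1_0(M)\times C^\infty(\Sigma)
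\]
for which $w$ is harmonic off $\Sigma\cup\supp\sigma$, and the fluxes of $w$ from the two sides of $\Sigma\cup\omega$ have sum $\sigma+\beta$. If $\|\sigma\|_{L^2}=1$, then $w$ is tempered in $H^1$ and $\beta$ is exponentially small in every $H^k$.
\end{prop}

\begin{proof}
Suppose first that $\omega\subset\Sigma$, and regard $\sigma$ as a function $F$ on $\Sigma$. Since $\lambda=o(q)$, we have $\|\p^\alpha F\|_{L^2}\leq C(Cq)^{|\alpha|}$ for $|\alpha|\leq q$ and large $L$. The coefficients of $\Delta_\Sigma$ are analytic, so Leibniz' rule gives
\[
\|A^qF\|=\|\Delta_\Sigma^{q/2}F\|\leq(C_1q)^q,
\]
with $C_1$ independent of $\delta_0$ and $\lambda$. If $\delta_0\leq(4eC_1)^{-1}$, then
\[
\|(I-\Pi_{L/4})F\|_{H^k}\leq C_kL^k(4C_1q/L)^q\leq C_kL^ke^{-q}.
\]
Thus \eqref{admissible} holds with $\kappa=\delta_0/2$. For $F\in Y_L$ take $h$ from Proposition \ref{solve}. Let $w$ be its harmonic extension to the layers, vanishing on $\p M$, and put $\beta=Th-F$.

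Suppose next that $\omega$ lies inside a layer $D$. Let $v\in H^1_0(D)$ solve $-s\Delta v=\sigma$, where $\sigma$ is viewed as a measure on $\omega$, and extend $v$ by zero. If $\Sigma$ is empty, take $w=v$. Otherwise put $F=-\N v|_\Sigma$. This function is analytic by \cite{MN}, so \eqref{smoothing} gives \eqref{admissible} for some fixed $\kappa$. For $F\in Y_L$ let $w$ be the sum of $v$ and the harmonic extension of $h$, and again put $\beta=Th-F$.
\end{proof}

\section{The integral identity.}

Assume now the hypotheses of Theorem \ref{t1}. A \emph{pair} will mean two solutions $u_1$ in $M_1$ and $u_2$ in $M_2$ with the same Dirichlet value $f\in\F$ and the same flux on $\Gamma$. Although $f$ need not determine the pair, one can choose pairs with a bound.

\begin{lemma}\label{baire}
Let $\Gamma'\Subset\Gamma$ be a coordinate ball, and let $\mathcal D$ be the space of smooth functions supported in $\overline{\Gamma'}$. There are a finite dimensional space $\mathcal E\subset\mathcal D$ and constants $k,C$ such that every $f\in\mathcal D$ can be written as $f=f'+f''$, where $f''\in\mathcal E$, $f'$ is the Dirichlet value of a pair, and
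\[
\|f''\|_{L^2}+\|u_1\|_{H^{-k}(\Sigma_1)}+\|u_2\|_{H^{-k}(\Sigma_2)}\leq C\|f\|_{H^k}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be a complement of $\F\cap\mathcal D$ in $\mathcal D$. Consider the set of $f$ having a decomposition for which the left hand side is at most $k$. It is convex and symmetric, and it is closed by weak compactness. These sets cover the Fr\'echet space $\mathcal D$, so one of them is a neighborhood of zero. Increasing $k$ if necessary, we obtain the estimate.
\end{proof}

Let $\Lambda_j$ and $s_j$ be the Dirichlet-to-Neumann operator and the phase of the layer of $M_j$ adjacent to $\Gamma'$. For the pair in Lemma \ref{baire}, the difference $\N u_j-s_j\Lambda_jf'$ is bounded in $C^\infty(\Gamma')$ in terms of $\|f\|_{H^k}$. The same is true of $\Lambda_jf''$. Therefore $s_1\Lambda_1-s_2\Lambda_2$ maps $\mathcal D$, with the $H^k$ norm, continuously into $C^\infty(\Gamma')$, and so it is smoothing on $\Gamma'$. By Lemma \ref{jets}, the identity map in boundary normal coordinates is a local isomorphism near $\Gamma'$.

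Fix $x_0\in\Gamma$ and let $\varphi_0$ be the germ of this map at $x_0$. Consider the space of all germs of local isomorphisms from $M_1$ to $M_2$, with the sheaf topology, and let $\U$ be the connected component of $\varphi_0$.

Two local isomorphisms on a connected open set coincide if they agree near one point. Indeed, they are analytic in each layer, and near an interface they are determined by their restriction to it. Hence $\U$ is a Hausdorff manifold with boundary. The source and target maps $\pi_j:\U\to M_j$ give it the local structure of a medium.

\begin{lemma}\label{ucp}
Every pair satisfies $u_1\circ\pi_1=u_2\circ\pi_2$ on $\U$.
\end{lemma}

\begin{proof}
The difference is a solution on $\U$ with zero Cauchy data near $\varphi_0$. A harmonic function with zero Cauchy data on a piece of the boundary vanishes nearby, since its extension by zero is harmonic for the analytically continued metric. If the difference vanishes on one side of an interface, its Cauchy data vanish on the other side. The lemma follows by analyticity and connectedness.
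\end{proof}

\begin{lemma}\label{green}
Let $\sigma,w,\beta$ be as in Proposition \ref{approx}, and let $u$ be a solution in the same medium with smooth Dirichlet value $f$. Then
\[
\langle\N w,f\rangle_{\p M}=-\langle\sigma,u\rangle_\omega-\langle\beta,u\rangle_\Sigma .
\]
\end{lemma}

\begin{proof}
The function $w$ is smooth up to the boundary of each layer, so Green's formula applies there even though the traces of $u$ are only distributions. Summing over the layers gives
\[
\langle\N w,f\rangle_{\p M}+\langle\sigma,u\rangle_\omega+\langle\beta,u\rangle_\Sigma=\sum_D\langle\N u,w\rangle_{\p D}.
\]
The right hand side vanishes, because $w=0$ on $\p M$, the two traces of $w$ on $\Sigma$ agree, and the two fluxes of $u$ cancel.
\end{proof}

\section{Propagation of exponential smallness.}

The three spheres inequality \cite{ARRV} has the following consequence. A tempered sequence of harmonic functions on a connected open set which is exponentially small on one ball is exponentially small on every compact subset. We need a version of this that crosses interfaces. Since the transmission conditions need not be elliptic, we treat the two sides separately.

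For $\chi\in C_c^\infty(\R^{n-1})$ let
\[
\chi_\mu(y)=(\mu/\pi)^{(n-1)/2}\int e^{-\mu(y-y')^2}\chi(y')\,dy' .
\]
This is an entire function, and
\begin{equation}\label{gauss}
|\chi_\mu(y)|\leq C\mu^{(n-1)/2}\exp\big(\mu|\operatorname{Im}y|^2-\mu\dist(\operatorname{Re}y,\supp\chi)^2\big).
\end{equation}
On compact subsets of the interior of $\{\chi=1\}$ we have $\chi_\mu-1=O(e^{-c\mu})$ in every $C^k$.

We call a sequence $v$ of distributions on an open set $\omega\subset\R^{n-1}$ \emph{weakly small} if the following holds. Let $\chi,\theta\in C_c^\infty(\omega)$ with $\theta=1$ near $\supp\chi$, and let $W$ be a complex neighborhood of $\supp\theta$. Then for every sufficiently small $\delta>0$, with $\mu=\delta L$, the sequence
\[
\sup\big\{|\langle v,\theta\chi_\mu\psi\rangle|\,;\ \psi\text{ holomorphic in }W,\ |\psi(y)|\leq e^{\mu|\operatorname{Im}y|}\big\}
\]
is exponentially small.

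This property is preserved by sums and by multiplication with analytic functions. It holds if $v$ is exponentially small in some Sobolev space, by Cauchy's estimates for $\psi$.

\begin{lemma}\label{small}
Let $X=\omega\times[0,\tau_0)$, with $\omega$ connected, carry an analytic metric $dt^2+g(t)$. Let $z$ be a sequence of harmonic functions, tempered in $H^1(X)$. The following are equivalent:
\begin{itemize}
\item[(a)] $z$ is exponentially small on compact subsets of the interior of $X$;
\item[(b)] $z|_{t=0}$ and $\p_tz|_{t=0}$ are weakly small.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a), and let $\chi,\theta,W$ be given. Put $\varrho=\dist(\supp\chi,\supp d\theta)>0$. Let $\phi$ be the harmonic function with Cauchy data $(\chi_\mu\psi,0)$ or $(0,\chi_\mu\psi)$ at $t=0$. By the linear Cauchy--Kovalevskaya theorem \cite[Section 9.4]{H1} and scaling, there is a constant $K_0$ with the following property. For all small $\tau$, the function $\phi$ exists near $\supp\theta\times[0,\tau]$, and there
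\[
|\phi(y,t)|+|\nabla\phi(y,t)|\leq C_\tau\sup\{|(\chi_\mu\psi)(y')|\,;\ y'\in\mathbb C^{n-1},\ |y'-y|\leq K_0\tau\}.
\]
Fix $\tau$ so small that these complex balls lie in $W$, that $K_0\tau\leq\varrho/2$, and that $(K_0\tau)^2+K_0\tau\leq\varrho^2/8$. By \eqref{gauss}, the right hand side is at most $C\mu^ne^{\mu\varrho^2/8}$ for $y\in\supp\theta$, and at most $C\mu^ne^{-\mu\varrho^2/8}$ for $y\in\supp d\theta$.

Take $\zeta\in C_c^\infty([0,\tau))$ equal to $1$ near $0$. Green's formula gives
\[
\int_{t=0}\theta\,(z\,\p_t\phi-\phi\,\p_tz)\,dS=-\int_Xz\,\Delta(\theta\zeta\phi)\,dV .
\]
The integrand on the right is supported where $d\theta\neq0$ or $\zeta'\neq0$. On the first set $\phi$ is exponentially small and $z$ is tempered. On the second, $z=O(e^{-c_1L})$ with $c_1$ independent of $\delta$, while $\phi$ and $\nabla\phi$ are $O(L^ne^{\delta L\varrho^2/8})$. So the integral is exponentially small once $\delta\varrho^2/8<c_1$. This proves (b).

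Assume (b). Continue the metric analytically to a small ball $B_0$ centered at a point $(y_0,0)$, and let $G$ be the Dirichlet Green operator of $B_0$. Let $z_0$ be the extension of $z$ by zero to $t<0$. Then $\Delta z_0=\mathcal L(z,\p_tz)$ is the sum of a single and a double layer on $\{t=0\}$, with densities given by the Cauchy data of $z$.

Choose $\chi,\theta$ supported in $B_0\cap\{t=0\}$, with $\chi=1$ near $y_0$. Choose a ball $B'$ about $(y_0,0)$ whose closure meets $\{t=0\}$ only in the interior of $\{\chi=1\}$, and closed balls $B_\pm\subset B'\cap\{\pm t>0\}$. Put
\[
v=G\mathcal L(\theta\chi_\mu z,\ \theta\chi_\mu\p_tz).
\]
This sequence is tempered in $L^2$. For $x\in B_+\cup B_-$, the Cauchy data of $G(x,\cdot)$ extend holomorphically and boundedly to a fixed complex neighborhood of $\supp\theta$. So by (b) we can fix $\delta$ such that $v$ is exponentially small on $B_+\cup B_-$.

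In $B'$ we have $\Delta(z_0-v)=\mathcal L((1-\chi_\mu)z,(1-\chi_\mu)\p_tz)$, which is exponentially small in $H^{-2}$. Therefore $z_0-v$ differs from a tempered harmonic sequence in $B'$ by an exponentially small term in $L^2$. On $B_-$ we have $z_0=0$, so this harmonic sequence is exponentially small there, and hence also on $B_+$. Thus $z$ is exponentially small on $B_+$, and (a) follows from the three spheres inequality.
\end{proof}

\section{Proof of Theorem 1.}

The main step shows that the germs in $\U$ cannot be stopped by a hypersurface.

\begin{prop}\label{cross}
For $j=1,2$ let $S_j\subset M_j$ be a connected piece of an analytic hypersurface, contained in $\p M_j$, in $\Sigma_j$, or in the interior of a layer. Let $X_j\cong S_j\times[0,\tau_0)$ be a one-sided neighborhood, and let $\varphi:X_1\to X_2$ be an isometry with $\varphi(S_1)=S_2$. Assume that the germs of $\varphi$ at interior points belong to $\U$. Then $\varphi$ extends to a local isomorphism on a neighborhood of $S_1$ in $M_1$. In particular $S_1$ and $S_2$ are of the same one of the three types.
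\end{prop}

\begin{proof}
Identify $X_1$ with $X_2$ by $\varphi$, and write $X$ and $S$. If both $S_j$ lie in the boundary there is nothing to prove. Suppose that neither does, and that the sides opposite to $X$ have the same phase and the same metric in normal coordinates. Then the identity in normal coordinates is the required extension. It preserves interfaces because trivial interfaces have been erased. Up to symmetry, two cases remain, and we show that both are impossible:
\begin{itemize}
\item[(I)] neither $S_j$ lies in the boundary, and the opposite sides differ;
\item[(II)] $S_1\subset\p M_1$, but $S_2$ does not lie in $\p M_2$.
\end{itemize}

\emph{Step 1: choice of the patch.} Let $s_+\Lambda_+$ be the Dirichlet-to-Neumann operator of $X$ multiplied by its phase. Let $s_j\Lambda_j$ be the same object for the opposite side in $M_j$, when that side exists. Choose a ball $\Gamma'\Subset\Gamma$ about $x_0$, so small in case (II) that $S_1\not\subset\overline{\Gamma'}$.

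Choose a piecewise smooth path in $\U$ from $\varphi_0$ to a germ of $\varphi$ at an interior point of $X$. We may assume that it meets the boundary only at its initial point, and that it crosses the interfaces transversally, finitely many times. Its projections to $M_1$ and $M_2$ are compact sets of $(n-1)$-dimensional measure zero. So there is a coordinate patch $\omega\subset S$ which, in each medium, is disjoint from the projected path. In case (II) we also take $\omega$ disjoint from $\overline{\Gamma'}$ in $M_1$.

In case (I), Lemma \ref{jets} shows that
\[
Q=s_1\Lambda_1-s_2\Lambda_2
\]
is not smoothing on $\omega$. After shrinking $\omega$, there is thus an open cone $V\subset\R^{n-1}\setminus\{0\}$ such that $Q$ is elliptic, of some integer order, on $\omega\times V$. In case (II) let $V$ be any open cone. Fix a closed ball $\mathcal B\subset V$.

\emph{Step 2: choice of the source.} Apply Proposition \ref{approx} with the same patch, cutoffs and $\delta_0$ in both media, or only in $M_2$ in case (II). The codimensions are $o(L^{n-1})$. We can therefore choose $\lambda$ with
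\[
\sqrt L\leq\lambda=o(L)
\]
for which they are even $o(\lambda^{n-1})$. For $\sigma$ in the intersection of the subspaces we obtain $(w_j,\beta_j)$, $j=1,2$. In case (II) we put $w_1=0$ and $\beta_1=0$.

We require in addition that $\N w_1-\N w_2$ annihilate the finite dimensional space $\mathcal E$ of Lemma \ref{baire}. Since $\dim\mathcal P_L\geq c\lambda^{n-1}$, for every large $L$ there is a source $\sigma$ with $\|\sigma\|_{L^2}=1$ which meets all these linear conditions. We fix one.

\emph{Step 3: smallness on $\Gamma'$.} Let $f=f'+f''\in\mathcal D$, and let $u_1,u_2$ be the pair given by Lemma \ref{baire}. By Lemma \ref{ucp} we have $u_1=u_2$ in $X$, so their traces on $\omega$ agree. In case (II) these traces are zero, and the identity of Lemma \ref{green} holds trivially in $M_1$. Subtracting the identities for the two media gives
\[
\langle\N w_1-\N w_2,f\rangle=\langle\N w_1-\N w_2,f'\rangle=\langle\beta_2,u_2\rangle_{\Sigma_2}-\langle\beta_1,u_1\rangle_{\Sigma_1}.
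\]
The right hand side is $O(e^{-cL})\|f\|_{H^k}$. Consequently
\[
z=w_1\circ\pi_1-w_2\circ\pi_2
\]
has zero trace and exponentially small flux, in $H^{-k}$, on the boundary of $\U$ near $\varphi_0$.

\emph{Step 4: smallness on $\omega$.} Near the path, $z$ is tempered in $H^1$ and harmonic off the interfaces, because the path avoids the sources. By Lemma \ref{small} and the three spheres inequality, $z$ is exponentially small along the path up to the first crossing.

At a crossing, the Cauchy data of $z$ from the first side are weakly small by Lemma \ref{small}. The two traces agree, and the two fluxes have the exponentially small sum $\beta_1-\beta_2$. So the Cauchy data from the second side are weakly small, and by Lemma \ref{small} again $z$ is exponentially small there. After finitely many crossings we find that $w_1-w_2$ is exponentially small on compact subsets of the interior of $X$. Let $h_j=w_j|_\omega$. A last application of Lemma \ref{small} shows that $h_1-h_2$ is weakly small.

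\emph{Step 5: the contradiction.} Since $\lambda\geq\sqrt L$, tempered sequences are polynomially bounded in $\lambda$. For such a sequence $v$ on $\omega$, write $v\equiv0$ if its semiclassical wave front set, with parameter $1/\lambda$, does not meet $\omega\times V$. This means that the Fourier transform of any cutoff of $v$ is $O(\lambda^{-\infty})$ on $\lambda\mathcal K$, for each compact $\mathcal K\subset V$. The relation is preserved by properly supported pseudodifferential operators, and $Qv\equiv0$ implies $v\equiv0$ when $Q$ is elliptic on $\omega\times V$; see \cite[Section 8.4]{Z}.

Take $\psi=e^{-i\eta\cdot y}$ with $|\eta|\leq\delta L$ in the definition of weak smallness. Since $\lambda=o(L)$, we get $\theta\chi_\mu(h_1-h_2)\equiv0$. As $\chi$ is arbitrary and $\chi_\mu-1$ is exponentially small inside $\{\chi=1\}$, this gives
\begin{equation}\label{m1}
h_1\equiv h_2 .
\end{equation}
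On the other hand, the flux condition for $w_j$ on $\omega$ reads
\begin{equation}\label{m2}
(s_+\Lambda_++s_j\Lambda_j)h_j\equiv\sigma ,
\end{equation}
for $j=1,2$ in case (I) and for $j=2$ in case (II). Indeed, the two sides differ by an exponentially small term and by a smooth term whose $C^k$ norms are $O(\|w_j\|_{H^1})=O(L^N)$, with $N$ independent of $k$.

In case (I), \eqref{m1} and \eqref{m2} give $Qh_1\equiv0$, and hence $h_1\equiv0$. In case (II), $h_1=0$. In both cases $h_2\equiv0$ by \eqref{m1}, and so $\sigma\equiv0$ by \eqref{m2}.

However, the cutoffs in \eqref{source} are bounded in $C^\infty$. The Fourier transform of $\sigma$ is therefore $O(\lambda^{-\infty})$ in $L^2$ outside $\lambda\mathcal K$, for any compact neighborhood $\mathcal K\subset V$ of $\mathcal B$. Thus $\sigma\equiv0$ contradicts $\|\sigma\|_{L^2}=1$.
\end{proof}

We now show that $\pi_1:\U\to M_1$ is a covering map. Embed each layer in a slightly larger analytic Riemannian manifold. Choose $r_0>0$ so that the balls of radius $r_0$ about points of the layers are normal balls in these extensions.

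Let $\varphi\in\U$ be a germ at an interior point $x$ of a layer $D_1$, with $x'=\varphi(x)$ in a layer $D_2$. By analyticity,
\[
\tilde\varphi=\exp_{x'}\circ\,d\varphi_x\circ\exp_x^{-1}
\]
is an isometry from $B(x,r_0)$ onto $B(x',r_0)$. Let $W_1$ be the component of $x$ in $B(x,r_0)\cap\operatorname{int}D_1$, and define $W_2$ in the same way from $x'$ and $D_2$. We claim that
\begin{equation}\label{ext}
\tilde\varphi(W_1)=W_2 .
\end{equation}
Let $W_0$ be the component of $x$ in $W_1\cap\tilde\varphi^{-1}(W_2)$. The germs of $\tilde\varphi$ on $W_0$ belong to $\U$. If $W_0\neq W_1$, then $W_0$ has a boundary point in $W_1$, and this point is mapped to $\p D_2$. Near it, $\tilde\varphi^{-1}(\p D_2)$ is an analytic hypersurface inside $D_1$ with one side in $W_0$. This contradicts Proposition \ref{cross}. So $\tilde\varphi(W_1)\subset W_2$, and \eqref{ext} follows by symmetry.

Each point of $M_1$ has a neighborhood $O$ which in normal coordinates is a ball, a half ball, or the union of two half balls along an interface. We take each piece of diameter less than $r_0/2$. By \eqref{ext}, a germ in $\U$ at a point of $O$ extends to the piece containing that point, and it maps the flat face of the piece into the boundary of a layer.

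By Proposition \ref{cross}, the extension is a local isomorphism near the face. If the face lies in an interface, \eqref{ext} then extends it to the second piece. The two extensions agree on an open part of the face, and hence on the whole face by analyticity. So every germ in $\U$ over $O$ extends to all of $O$, uniquely, and $O$ is evenly covered.

It remains to count the sheets. Let $\varphi\in\U$ be a germ at a point of $\Gamma$. By Lemma \ref{ucp}, $f=f\circ\varphi$ near that point of $\Gamma$ for all $f\in\F$. If $\varphi$ were not the identity there, we could find an open set $\Gamma''\subset\Gamma$ disjoint from $\varphi(\Gamma'')$. Since $\F$ has finite codimension, it contains a nonzero function supported in $\Gamma''$, and this function violates the identity.

Thus $\varphi$ is the identity on $\Gamma$, which determines it. The covering $\pi_1$ has one sheet, and by symmetry so has $\pi_2$. The map $\Phi=\pi_2\circ\pi_1^{-1}$ is an isomorphism and is the identity on $\Gamma$. Theorem \ref{t1} is proved.

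\section{Proofs of Theorem 2 and the Corollary.}

For Theorem \ref{t2}, regard $\overline\Omega$ as a medium $M_j$ with metric $|\gamma_j|^{2/(n-2)}dx^2$ and phase $\gamma_j/|\gamma_j|$. Erasing trivial interfaces does not change the solutions.

We use Liouville's theorem in the following form \cite[Chapter 5]{IM}. A locally bi-Lipschitz homeomorphism between domains in $\R^n$, $n\geq3$, whose differential is conformal almost everywhere, is a M\"obius transformation.

A M\"obius transformation which fixes a piece of a hypersurface pointwise is either the identity or the reflection in a sphere or hyperplane containing that piece. To see this, send one fixed point to infinity. The map becomes a similarity, whose fixed points form an affine subspace.

\begin{lemma}
If an interface $S$ of $M_j$ is a fold, then $S$ is a sphere and \eqref{kelvin} holds near it.
\end{lemma}

\begin{proof}
The mirror map in normal coordinates is an isometry between the two sides of $S$, so it is conformal for the Euclidean metric. It is therefore a M\"obius transformation which fixes $S$ and exchanges its sides. Since $S$ is compact, $S$ is a sphere $\{|x-a|=R\}$ and the map is the inversion $x\mapsto x^*$ in it. The inversion multiplies lengths at $x$ by $(R/|x-a|)^2$. The isometry property thus reads
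\[
|\gamma_j(x)|=(R/|x-a|)^{2(n-2)}|\gamma_j(x^*)|.
\]
The phases are opposite, and \eqref{kelvin} follows.
\end{proof}

So neither medium has a fold, and Theorem \ref{t1} gives an isomorphism $\Phi:\overline\Omega\to\overline\Omega$ fixing $\Gamma$. It preserves the lengths of curves for two metrics comparable to the Euclidean one, so it is locally bi-Lipschitz. Its differential is conformal off the interfaces. Hence $\Phi$ is a M\"obius transformation.

It cannot be a reflection, since it fixes $\Gamma$ and preserves the side of $\Gamma$ on which $\Omega$ lies. So $\Phi$ is the identity. The metrics and the phases agree, which means that $\gamma_1=\gamma_2$ almost everywhere. This proves Theorem \ref{t2}.

\medskip
We turn to the Corollary. Suppose that every $f\in C_c^\infty(\Gamma)$ is the boundary value of an $H^1$ solution $u_f$ in some medium. Green's formula gives
\[
\langle\N u_f,f'\rangle=\langle\N u_{f'},f\rangle .
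\]
Hence $\N u_f|_\Gamma$ does not depend on the choice of $u_f$, and the local Dirichlet-to-Neumann map is well defined.

Now let $u$ be an $H^1$ solution in a medium containing a pleat. Its restrictions to the two copies of $P$ have the same trace on $S''$. They also have the same normal derivative there, because the phases are opposite. By unique continuation they coincide. On the two copies of $S'$ their traces are therefore equal and their fluxes are opposite. So after removing the pleat, $u$ is an $H^1$ solution in the original medium, with the same Cauchy data on $\Gamma$.

Removing the pleats one at a time, we see that $M_j$ and $M_j'$ have the same Dirichlet-to-Neumann map on $\Gamma$. Isomorphisms fixing $\Gamma$ preserve this map, and the converse is Theorem \ref{t1} applied to $M_1'$ and $M_2'$. The Corollary is proved.

\end{document}
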